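\documentclass[12pt]{amsart}
\usepackage{mathtools,amssymb}
\newcommand{\auth}[1]{{\normalfont\scshape #1}}
\newcommand{\rr}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\bU}{\bar U}
\newcommand{\tU}{\tilde U}
\newcommand{\br}{\bar\rho}
\newcommand{\bu}{\bar u}
\newcommand{\bc}{\bar c}
\newcommand{\EE}{\mathcal E}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\TT}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\sR}{\mathsf R}
\newcommand{\sG}{\mathsf G}
\newcommand{\se}{\mathsf e}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\esupp}{ess\,supp}
\DeclareMathOperator{\tr}{tr}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
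\newtheorem*{definition}{Definition}

\title[Weak--Strong Uniqueness for Convex Shocks]{Weak--Strong Uniqueness and Super-Classical Propagation for Convex Shocks of the Compressible Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a strictly convex shock of the multidimensional isentropic Euler equations is unique among all entropy-admissible bounded weak solutions that do not overtake it. The shock may have any strength, no symmetry is imposed, and no regularity is required of the competing solution. The $L^1$ error in an arbitrarily thin layer ahead of the shock controls the square of the $L^2$ error everywhere. Any other entropy-admissible solution must disturb the gas ahead of the shock by a definite amount as soon as it departs from the classical one. For a spherical shock entering a gas at rest, minimizing the time-averaged radius of the disturbance selects the classical solution and no other. The uniqueness theorem fails for flat shocks in three dimensions.
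\end{abstract}

\maketitle

\section{Introduction}

This paper shows that the motion of the front distinguishes a classical convex shock from every other entropy-admissible weak solution with the same data. The main device is a family of exact solutions of the adjoint acoustic system whose symmetric gradient is nonnegative. When they are used as test functions, the linear terms disappear and the nonlinear terms have a sign.

We consider the isentropic Euler equations in $\rr^d$, $d\ge2$,
\begin{equation}\label{CEE}
\begin{aligned}
&\partial_t\rho+\nabla\cdot(\rho u)=0,\\
&\partial_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla p(\rho)=0,
\end{aligned}
\qquad p(\rho)=\gamma^{-1}\rho^\gamma,\quad\gamma>1.
\end{equation}

In three dimensions, \auth{Sideris} \cite{S85} proved finite-time breakdown for smooth disturbances of a constant state that satisfy a positivity condition near the front. He recently carried this over to bounded weak solutions \cite{S26}. Such a solution has a finite lifespan if it remains inside the sound cone. If it is entropy-admissible and survives longer, then it crosses the cone, and a one-sided $L^\infty$-profile has a jump.

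A classical shock, such as those constructed by \auth{Majda} \cite{Majda}, crosses the cone in just this way. However, it need not be the only solution. Using the convex integration method of \auth{De Lellis} and \auth{Sz\'ekelyhidi} \cite{DS}, \auth{Chiodaroli}, \auth{De Lellis}, and \auth{Kreml} \cite{CDK} found Riemann data with infinitely many entropy-admissible solutions. \auth{Klingenberg} and \auth{Markfelder} \cite{KM} showed that this happens whenever the classical solution contains a shock.

The relative entropy method \cite{Dafermos} gives weak--strong uniqueness for Lipschitz solutions and for planar rarefaction waves \cite{CC,FK}. For shocks, several additional selection criteria have been tested, and each rejects the classical solution for some data. This is so for the entropy rate criterion \cite{CK}, for local maximal dissipation \cite{Mark}, and for the least action criteria \cite{MP1,MP2}. The closest positive result known to us is due to \auth{Chen}, \auth{Cheng}, \auth{Vasseur}, and \auth{Wang} \cite{CCVW}. They prove uniqueness and stability of small planar shocks within a class of inviscid limits.

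We take up the confinement hypothesis of \cite{S26}, with the sound cone replaced by the shock itself. Theorem~\ref{thm1} says that a weak solution cannot begin to differ from the classical one at a strictly convex point of the shock without disturbing the gas in front. No entropy condition is needed for this. Theorem~\ref{thm2}, the main result, is a global and quantitative version for entropy-admissible solutions. It implies that the front determines the flow behind it, and it yields a criterion for the inviscid limit in the spirit of \auth{Kato} \cite{Kato84}. Theorem~\ref{thm3} shows that every nonclassical solution produces a jump of definite size ahead of the shock. Theorem~\ref{thm4} turns this into a selection principle for spherical shocks which makes no reference to the classical solution. Section~\ref{examples} shows that nonclassical solutions do occur, and that the convexity assumption cannot be dropped.

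The mechanism is simple. Fluctuations behind the shock create a nonnegative stress. Its normal component pushes the front forward. If the front is convex, its tangential components do so too.

The use of planar moments to give the nonlinear terms a sign comes from \cite{S85,S26}. Testing against adjoint solutions is the method of Holmgren, brought to conservation laws by \auth{Oleinik} \cite{Oleinik}. Positivity constraints on the symmetric gradient of dual variables appear in the work of \auth{Brenier} \cite{Brenier} and \auth{Vorotnikov} \cite{Vorotnikov}. The progressing wave expansion is due to \auth{Lax} \cite{Lax} and \auth{Ludwig} \cite{Ludwig}. The new observation is that a progressing wave has a positive symmetric gradient just ahead of a strictly convex characteristic surface, whatever the background flow. Since sound overtakes a shock from behind, such a surface can be placed so that only this thin region is left behind the shock.

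Our results start from a shock that has already formed. We do not treat the instant of its birth from smooth data, nor the non-isentropic equations.

\section{Notation and Definitions}

Let $S_T=[0,T)\times\rr^d$ and $c(\rho)=p'(\rho)^{1/2}$. Write
\begin{gather*}
U=(\rho,\rho u),\qquad F(U)=(\rho u,\ \rho u\otimes u+p(\rho)I),\\
\EE=\tfrac12\rho|u|^2+H(\rho),\qquad \QQ=(\EE+p)u,\qquad H=p/(\gamma-1).
\end{gather*}
Test functions are Lipschitz and compactly supported in $S_T$. The symmetric part of $\nabla\psi$ is denoted by $\nabla^s\psi$.

\begin{definition}
Suppose that $\rho\ge0$, $\EE\in L^1_{\rm loc}(S_T)$, and $U_0\in L^1_{\rm loc}(\rr^d)$. We call $U$ a {\em weak solution} with data $U_0$ if, with $f=0$,
\begin{equation}\label{weak}
\iint_{S_T}\big[U\cdot\partial_t\Theta+(F(U)-f):\nabla\Theta\big]dxdt+\int_{\rr^d}U_0\cdot\Theta(0,\cdot)dx=0
\end{equation}
for all test functions $\Theta=(\varphi,\psi)$ with values in $\rr\times\rr^d$. It is {\em bounded by $M$} if $\rho,|u|,\rho_0,|u_0|\le M$. A bounded weak solution is {\em entropy-admissible} if, with $g=0$,
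\begin{equation}\label{adm}
\iint_{S_T}\big[\EE\partial_t\eta+(\QQ-g)\cdot\nabla\eta\big]dxdt+\int_{\rr^d}\EE(U_0)\eta(0,\cdot)dx\ge0
\end{equation}
for all test functions $\eta\ge0$. If \eqref{weak} and \eqref{adm} hold with locally integrable $f$ and $g$, we speak of a solution {\em with residuals} $(f,g)$.
\end{definition}

Let $\Gamma$ be a smooth hypersurface, nowhere tangent to the time slices, which divides $[0,T]\times\rr^d$ into a downstream region $\Omega^-$ and an upstream region $\Omega^+$. Let $r(t,x)$ be the signed distance from $x$ to the slice $\Gamma_t$, positive in $\Omega^+$. On $\Gamma$, the unit normal is $n=\nabla r$ and the normal speed is $s=-\partial_tr$.

\begin{definition}
A {\em shock solution} is a weak solution $\bU=(\br,\br\bu)$ whose restrictions $\bU_\pm$ to $\Omega^\pm$ are smooth up to the boundary, are bounded together with their first derivatives, and satisfy $\inf\br>0$ and the Lax inequalities
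\begin{equation}\label{lax}
\bu_+\cdot n+\bc_+<s<\bu_-\cdot n+\bc_-\quad\text{on }\Gamma.
\end{equation}
A point of $\Gamma$ is {\em convex} if $\nabla^2r$ is positive definite on $n^\perp$ there. We call $\bU$ a {\em convex shock} if $\Omega^-$ is bounded and every point of $\Gamma$ is convex.
\end{definition}

The model is an expanding blast wave. The Rankine--Hugoniot conditions and \eqref{lax} imply $\br_->\br_+$. Only finitely many derivatives of $\bU$ and $\Gamma$ enter the proofs. For a convex shock, $r$ is Lipschitz, and we define the upstream layer
\[
\Sigma_\kappa=\{(t,x)\in S_T:0<r(t,x)<\kappa\}.
\]
If $U$ has the same data as $\bU$, its {\em transition time} is
\[
\tau=\sup\{0\le t\le T:U=\bU\text{ a.e.\ in }S_t\}.
\]

\section{Main Results}

\begin{theorem}[Local rigidity at a convex point]\label{thm1}
Let $\bU$ be a shock solution and let $P=(t_0,x_0)\in\Gamma\cap S_T$ be a convex point. Let $U$ be a weak solution, not necessarily bounded or entropy-admissible. Suppose that $P$ has a neighborhood $\OO$ such that
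\[
U=\bU\quad\text{a.e.\ in }\OO\cap\big(\Omega^+\cup\{t<t_0\}\big).
\]
If $t_0=0$, suppose also that $U_0=\bU_0$ near $x_0$. Then $U=\bU$ a.e.\ in a neighborhood of $P$.
\end{theorem}

\begin{theorem}[Weak--strong uniqueness and upstream control]\label{thm2}
Let $\bU$ be a convex shock, and let $M,\kappa>0$ and $0<T'<T$. There is a constant $C=C(\bU,M,\kappa,T')$ such that every entropy-admissible weak solution $U$ with residuals $(f,g)$, bounded by $M$, satisfies
\begin{multline}\label{main}
\iint_{S_{T'}}|U-\bU|^2e^{-|x|}dxdt\le C\bigg[\iint_{\Sigma_\kappa}|U-\bU|\,dxdt\\
+\int_{\rr^d}|U_0-\bU_0|e^{-|x|}dx+\iint_{S_T}(|f|+|g|)e^{-|x|}dxdt\bigg].
\end{multline}
In particular, an entropy-admissible bounded weak solution with data $\bU_0$ that equals $\bU$ in some layer $\Sigma_\kappa$ equals $\bU$ throughout $S_T$.
\end{theorem}

\begin{remark}
No restriction is placed on the strength of the shock or on the vorticity, and no stability condition is assumed. The solution $U$ need not have strong traces and may contain vacuum. The exponents in \eqref{main} are optimal, since both sides are of order $\ell$ when $U$ is a translate of $\bU$ by a small distance $\ell$.
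\end{remark}

\begin{corollary}[The front determines the flow]\label{cor1}
Let $\bU$ be a convex shock with $\bU_+=(1,0)$, and let $U$ be an entropy-admissible weak solution with data $\bU_0$, bounded by $M$. If $\esupp(U-(1,0))\subset\{r\le\ell\}$ for some $\ell\ge0$, then
\[
\iint_{S_{T'}}|U-\bU|^2e^{-|x|}dxdt\le C(\bU,M,T')\,\ell,\qquad T'<T.
\]
In particular, $\bU$ is the only such solution whose disturbance is confined to $\overline{\Omega^-}$.
\end{corollary}

For the next statement, let $\mathbb S=2\nabla^su+\beta(\nabla\cdot u)I$, where $2+d\beta\ge0$.

\begin{corollary}[Criterion for the inviscid limit]\label{cor2}
Let $\bU$ be a convex shock. For $0<\mu\le1$, let $U^\mu$ be a weak solution of the Navier--Stokes equations with viscous stress $\mu\mathbb S$ and $\nabla u^\mu\in L^2_{\rm loc}(S_T)$. Assume the local energy inequality
\begin{equation}\label{NS}
\partial_t\EE+\nabla\cdot(\QQ-\mu\mathbb Su)+\mu\mathbb S:\nabla u\le0,
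\end{equation}
with initial data as in \eqref{adm}. Assume also that all $U^\mu$ are bounded by the same $M$, and that $U_0^\mu\to\bU_0$ in $L^1_{\rm loc}$ as $\mu\to0$. Then $U^\mu\to\bU$ in $L^2_{\rm loc}(S_T)$ if and only if $U^\mu\to\bU$ in $L^1(\Sigma_\kappa)$ for some $\kappa>0$.
\end{corollary}

\begin{theorem}[Super-classical penetration with a jump]\label{thm3}
For every convex shock $\bU$ there is a constant $m_0=m_0(\bU)>0$ with the following property. Let $U$ be an entropy-admissible bounded weak solution with data $\bU_0$ and transition time $\tau<T$. Then
\[
\|U-\bU\|_{L^\infty(\Sigma_\kappa\cap S_{\tau'})}\ge m_0
\quad\text{for all }\kappa>0\text{ and }\tau<\tau'<T.
\]
\end{theorem}

\begin{remark}
Thus a convex shock is isolated in $L^\infty$ among the entropy-admissible solutions with its data. Closeness has to be checked only ahead of the shock.
\end{remark}

Let $R_U(t)$ denote the least $R\ge0$ such that $U(t,x)=(1,0)$ for a.e.\ $|x|>R$.

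\begin{theorem}[Selection of the spherical shock]\label{thm4}
Let $\bU$ be a spherically symmetric convex shock with $\bU_+=(1,0)$. Let $U$ be an entropy-admissible bounded weak solution, with no symmetry assumed, that has data $\bU_0$ and transition time $\tau<T$. Then there is $\delta>0$ such that
\[
\int_\tau^tR_U(t')\,dt'>\int_\tau^tR_{\bU}(t')\,dt',\qquad\tau<t<\tau+\delta.
\]
\end{theorem}

\begin{remark}
Say that $U'$ is {\em slower} than $U$ if the two solutions agree up to some time $\tau$ and $\int_\tau^tR_{U'}<\int_\tau^tR_U$ for all $t$ slightly larger than $\tau$. By Theorem~\ref{thm4}, $\bU$ is slower than every other entropy-admissible bounded solution, and none is slower than $\bU$. So the rule of discarding every solution that admits a slower one leaves exactly $\bU$. For nonspherical convex shocks, Corollary~\ref{cor1} shows that $\bU$ has minimal support under inclusion. We do not claim that it is the only minimal element.
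\end{remark}

\section{Front Geometry and Nonclassical Solutions}\label{examples}

The following examples show that the hypotheses above are needed. They are not used in the later sections.

\begin{proposition}\label{prop}
Let $d=3$.
\begin{enumerate}
\item For every planar shock solution $\bU$ with constant states, there are entropy-admissible weak solutions $U\ne\bU$ with data $\bU_0$, equal to $\bU$ in $\Omega^+$, and with $\|U-\bU\|_{L^\infty}$ arbitrarily small.
\item There are a spherical convex shock $\bU$ and an entropy-admissible bounded weak solution with data $\bU_0$ and transition time $\tau=0$.
\end{enumerate}
\end{proposition}

\subsection*{Convex integration}
Let $Q\subset\rr\times\rr^N$, $N=2,3$, be bounded and open. Let $\varrho>0$ and a symmetric matrix field $\sR$ be continuous on $\overline Q$, with $\sR>0$ in $Q$. We claim that there are a bounded vector field $v$ and a bounded, symmetric, trace-free matrix field $\sG$, both vanishing outside $Q$, such that
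\begin{gather}
\nabla\cdot v=0,\quad\partial_tv+\nabla\cdot\sG=0\quad\text{in }\rr\times\rr^N,\label{lin}\\
v\otimes v/\varrho=\sR+\sG\quad\text{a.e.\ in }Q.\label{con}
\end{gather}

We use the oscillatory lemma of \auth{Donatelli}, \auth{Feireisl}, and \auth{Marcati} \cite[Lemma~3.1]{DFM}, which states the following. Suppose that $(v,\sG)$ is continuous and $v\otimes v/\varrho<\sR+\sG$ in $Q$. Then there are solutions $(w_j,\sG_j')\in C_0^\infty(Q)$ of \eqref{lin}, with $\sG_j'$ symmetric and trace-free, whose addition to $(v,\sG)$ preserves the strict inequality, such that $w_j\rightharpoonup0$ in $L^2$ and
\[
\liminf_j\iint_Q|w_j|^2/\varrho\ge c\iint_Q(\tr\sR-|v|^2/\varrho)^2.
\]
Here $c>0$ does not depend on $(v,\sG)$.

Apply this repeatedly, starting from $(0,0)$. Choose the $k$th increment to realize half of the lower bound, and to have inner product at most $4^{-k}$ in absolute value with each earlier increment in $L^2(Q,\varrho^{-1})$. The iterates $(v_k,\sG_k)$ are uniformly bounded. Hence the squared norms of the increments are summable, $v_k$ converges in $L^2$, and $\tr\sR-|v_k|^2/\varrho\to0$ in $L^2$. The last quantity is the trace of the nonnegative matrix $\sR+\sG_k-v_k\otimes v_k/\varrho$. So $\sG_k$ converges as well, and the claim follows.

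\subsection*{Flat shocks}
After a change of frame, the shock lies at $x_1=st$ and the states are $(\rho_-,0)$ and $(\rho_+,\rho_+u_+e_1)$, with $s>0>u_+$. As is well known, such a shock is strictly dissipative:
\[
\partial_t\EE(\bU)+\nabla\cdot\QQ(\bU)=-\mathcal D\,\delta(x_1-st),\qquad\mathcal D>0.
\]
Apply \eqref{lin}, \eqref{con} with $N=2$, $\varrho=1$, and $\sR=aI$, $a>0$, in each unit cube of $(0,\infty)\times\rr^2$. This gives a divergence-free field $w(t,x_2,x_3)$ with $\partial_tw+\nabla\cdot(w\otimes w)=0$, such that $w=0$ for $t<0$ and $|w|^2=2a$ for $t>0$. Set
\[
\rho=\br,\qquad u=\bu+\mathbf 1_{\{x_1>0\}}\big(0,w(t-x_1/s,x_2,x_3)\big).
\]
The added velocity is supported in $0<x_1<st$, where $\bU=(\rho_-,0)$. By Fubini's theorem, $U$ is a weak solution. The added energy flux is a constant multiple of the added velocity, so it is divergence free. Thus
\[
\partial_t\EE+\nabla\cdot\QQ=-(\mathcal D-sa\rho_-)\delta(x_1-st),
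\]
which is nonpositive for small $a$. This proves (1).

\subsection*{Spherical shocks}
Keep the constants $\rho_\pm,u_+,s$, and put $y=|x|$. By the Cauchy--Kovalevskaya theorem, the radial Euler equations have a solution $(\hat\rho,\hat u)$ near $(t,y)=(0,1)$ which equals $(\rho_+,u_+)$ on the noncharacteristic line $y=1+st$. Extend its initial values to smooth radial data that form a compactly supported perturbation of a state of rest, with positive density. By local well-posedness \cite{Kato75} and local uniqueness, $(\hat\rho,\hat u)$ extends to a smooth solution on $\rr^3$ for a short time. Let $\bU$ be this solution for $y>1+st$, and $(\rho_-,0)$ for $y<1+st$. Then $\bU$ is a convex shock.

For $(y,\theta,\Pi)$ near $(1,0,p(\rho_-))$, evaluate $(\hat\rho,\hat u)$ at $(\theta,y)$. Define $\tilde s$ and $\varrho$ by the jump conditions
\begin{equation}\label{RH}
\Pi-p(\hat\rho)=-\hat\rho\hat u(\tilde s-\hat u),\qquad\varrho\tilde s=\hat\rho(\tilde s-\hat u).
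\end{equation}
Then $\partial_\Pi\varrho<0$, and $(\tilde s,\varrho)=(s,\rho_-)$ when $y=1+s\theta$ and $\Pi=p(\rho_-)$. Fix $0<a<\mathcal D/(s\rho_-)$ and define $\sR_1,\sR_2$ by
\begin{equation}\label{bern}
\sR_1=\Pi-p(\varrho),\qquad\frac{\sR_1+2\sR_2}{2\varrho}+H'(\varrho)=H'(\rho_-)+a.
\end{equation}
Solve the ordinary differential equations
\[
\theta'(y)=1/\tilde s,\quad\Pi'(y)=2(\sR_2-\sR_1)/y,\qquad\theta(1)=0,\quad\Pi(1)=p(\rho_-).
\]
At $y=1$ we have $\sR_1=0$, $\sR_2=a\rho_-$, $\theta'=1/s$, and $\Pi'>0$. Hence $\varrho'(1)<0$ and $\sR_1'(1)>0$. So $\sR_1,\sR_2>0$ on some interval $1<y<y_1$.

Put $T=\theta(y_1)$ and $Q=\{1<y<y_1,\ \theta(y)<t<T\}$. Let $\sR$ have radial eigenvalue $\sR_1$ and tangential eigenvalue $\sR_2$. Let $U^\sharp$ equal $(\rho_-,0)$ for $y<1$, $(\varrho,0)$ in $Q$, and the smooth upstream solution elsewhere. The equation for $\Pi$, its initial value, and \eqref{RH} say that $U^\sharp$ solves \eqref{CEE} with the extra momentum flux $\sR\mathbf 1_Q$. With $v$ as in \eqref{lin}, \eqref{con}, it follows that $U=U^\sharp+(0,v)$ is a weak solution with data $\bU_0$.

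In $Q$, the energy density is independent of time. By \eqref{bern}, the energy flux there is a constant multiple of $v$. Energy is therefore dissipated only on the front $t=\theta(y)$, at a rate that is continuous in $y$ and equals $\mathcal D-sa\rho_->0$ at $y=1$. After decreasing $y_1$, the solution is entropy-admissible. Since $v\ne0$ a.e.\ in $Q$, we have $\tau=0$. This proves (2). \qed

\section{Proof of Theorem~\ref{thm1}}

\subsection*{The adjoint system}
Write $\tU=U-\bU=(\tilde\rho,\tilde m)$ and $\tilde F=F(U)-F(\bU)$. Define
\[
\Phi=p(\rho)-p(\br)-p'(\br)\tilde\rho,\qquad\TT=\rho(u-\bu)\otimes(u-\bu)+\Phi I.
\]
By the convexity of $p$, the matrix $\TT$ is nonnegative, and it vanishes only where $U=\bU$. With $D=\partial_t+\bu\cdot\nabla$ and $\Psi=(\chi,\psi)$, set
\[
\LL\Psi=\Big(\bc^{-2}(D\chi-\psi\cdot D\bu)+\nabla\cdot\psi,\ \ D\psi+\nabla\chi-\sum_i\psi_i\nabla\bu_i\Big).
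\]
This operator is symmetric hyperbolic. The coefficient of $\partial_t$ is $A^0=\operatorname{diag}(\bc^{-2},I)$.

\begin{lemma}\label{lem1}
Let $\Theta=(\chi-\bu\cdot\psi,\psi)$. Then, away from $\Gamma$,
\begin{equation}\label{ident}
\tU\cdot\partial_t\Theta+\tilde F:\nabla\Theta=\big(\bc^2\tilde\rho,\ \rho(u-\bu)\big)\cdot\LL\Psi+\TT:\nabla\psi.
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
\tilde F=\big(\tilde m,\ \tilde m\otimes\bu+\bu\otimes\tilde m-\tilde\rho\,\bu\otimes\bu+\bc^2\tilde\rho I+\TT\big).
\]
With $\varphi=\chi-\bu\cdot\psi$, the left side of \eqref{ident} is therefore $\tilde\rho B_0+\tilde m\cdot B+\TT:\nabla\psi$, where
\[
B_0=\partial_t\varphi-\bu\otimes\bu:\nabla\psi+\bc^2\nabla\cdot\psi,\qquad B=\partial_t\psi+\nabla\varphi+2(\nabla^s\psi)\bu.
\]
Substituting for $\varphi$ gives $\LL\Psi=(\bc^{-2}(B_0+\bu\cdot B),B)$. Finally, $\tilde m-\tilde\rho\bu=\rho(u-\bu)$.
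\end{proof}

Whenever $\LL$ and $\Theta$ are used across $\Gamma$, the coefficients $\bu,\bc$ stand for a smooth extension of the downstream values $\bu_-,\bc_-$. We take the extension to be constant for large $|x|$, with $\bc>0$. It need not solve any equation. In this section it need agree with the downstream values only near $P$.

Subtract the weak formulations for $U$ and $\bU$. If $\LL\Psi=0$ in $\Omega^-$, Lemma~\ref{lem1} gives
\begin{multline}\label{basic}
\iint_{\Omega^-}\TT:\nabla\psi\,dxdt=-\iint_{\Omega^+}\big[\tU\cdot\partial_t\Theta+\tilde F:\nabla\Theta\big]dxdt\\
-\int_{\rr^d}\tU_0\cdot\Theta(0,\cdot)dx+\iint_{S_T}f:\nabla\Theta\,dxdt.
\end{multline}
Our task is to find such a $\Psi$ with $\nabla^s\psi\ge0$ in $\Omega^-$.

\subsection*{Progressing waves}
Let $J$ be a compact time interval containing $t_0$. A smooth function $\vartheta$ on $J\times\rr^d$ is called a {\em phase} if, for some $\eps_0>0$,
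\begin{equation}\label{eik}
\nabla\vartheta\ne0,\qquad D\vartheta+\bc|\nabla\vartheta|=0\qquad\text{on }\{|\vartheta|<\eps_0\}.
\end{equation}
On this set, put $\nu=\nabla\vartheta/|\nabla\vartheta|$ and $\se=(\bc,\nu)$. Decompose vectors as $\zeta=\zeta_\nu\nu+\zeta'$ with $\zeta'\perp\nu$. The symmetric matrix $\sigma$ defined by $\LL(h(\vartheta)\Psi)=h\LL\Psi+h'\sigma\Psi$ satisfies
\begin{equation}\label{symbol}
\Psi\cdot\sigma\Psi=-\bc^{-1}|\nabla\vartheta|\,|\chi\nu-\bc\psi|^2.
\end{equation}
Thus $\sigma\le0$, and its kernel is spanned by $\se$. For scalar $\alpha$, we have
\begin{equation}\label{transport}
\se\cdot\LL(\alpha\se)=2(D+\bc\nu\cdot\nabla)\alpha+q\alpha,
\end{equation}
with a smooth coefficient $q$. The integral curves of $D+\bc\nu\cdot\nabla$ are the rays, and $\vartheta$ is constant along them.

\begin{lemma}\label{lem2}
Let $\vartheta$ be a phase and $N\ge0$ an integer. Let $\alpha$ solve $\se\cdot\LL(\alpha\se)=0$, with $\alpha(t_0,\cdot)$ smooth and compactly supported in $\{|\vartheta(t_0,\cdot)|<\eps_0\}$. For $|\eps|\le\eps_0/4$, put $z=\vartheta+\eps$. There is a function $\Psi=(\chi,\psi)$ on $J\times\rr^d$ with the following properties.
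\begin{enumerate}
\item It vanishes where $z<0$, and it solves $\LL\Psi=0$ where $z>0$.
\item It is bounded in $C^{N+2}(\{z\ge0\})$. It is supported within distance $C|J|$ of $\supp\alpha(t_0,\cdot)$, where $C$ depends only on $\sup(|\bu|+\bc)$.
\item For $0<z<\eps_0/4$, we have $\Psi=z^N\alpha\se+O(z^{N+1})$ and
\begin{multline}\label{grad}
\zeta\cdot(\nabla\psi)\zeta=Nz^{N-1}\alpha|\nabla\vartheta|\zeta_\nu^2+z^N\alpha\frac{\nabla^2\vartheta(\zeta',\zeta')}{|\nabla\vartheta|}\\
+O\big(z^N|\zeta_\nu||\zeta|+z^{N+1}|\zeta|^2\big).
\end{multline}
\end{enumerate}
All bounds are uniform in $\eps$.
\end{lemma}

\begin{proof}
Let $a_0=\alpha\se$. Suppose that $a_j$ has been found with $\se\cdot\LL a_j=0$. By \eqref{symbol}, the equation $\sigma a_{j+1}=-\LL a_j$ has a smooth solution orthogonal to $\se$. By \eqref{transport}, we can add a multiple of $\se$, vanishing at $t=t_0$, so that $\se\cdot\LL a_{j+1}=0$. The $a_j$ do not depend on $\eps$, and they are supported on the rays through $\supp\alpha(t_0,\cdot)$.

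Put $h_j=N!\,z_+^{N+j}/(N+j)!$, with $z_+^0=\mathbf 1_{\{z>0\}}$. For $z>0$,
\[
\LL\sum_{j=0}^Kh_ja_j=h_K\LL a_K.
\]
Let $W$ solve $\LL W=-h_K\LL a_K$ on $J\times\rr^d$, with $W=0$ at the right endpoint of $J$. If $K$ is large, the standard energy estimates bound $W$ in $C^{N+2}$, uniformly in $\eps$. Finite propagation speed gives the asserted support.

We claim that $W=0$ where $z<0$. Let $\omega(z)$ be smooth, nonincreasing, positive exactly for $z<0$, and constant for $z\le-\eps_0/4$. Then $\omega\LL W=0$, and so
\[
\frac d{dt}\int\omega\,W\cdot A^0W\,dx\ge\int\omega'\,W\cdot\sigma W\,dx-C\int\omega\,W\cdot A^0W\,dx.
\]
The first term on the right is nonnegative by \eqref{symbol}. Gronwall's inequality, applied backward from the right endpoint of $J$, proves the claim. Taylor's theorem now gives $|W|\le Cz^{N+2}$ and $|\nabla W|\le Cz^{N+1}$ for $0<z<\eps_0/4$.

Set $\Psi=\sum_{j\le K}h_ja_j+W$. It remains to check \eqref{grad}. The term $z^N\alpha\nu$ in $\psi$ contributes
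\[
Nz^{N-1}\alpha|\nabla\vartheta|\zeta_\nu^2+z^N\zeta_\nu(\zeta\cdot\nabla\alpha)+z^N\alpha|\nabla\vartheta|^{-1}\nabla^2\vartheta(\zeta,\zeta').
\]
In the term $h_1a_1$, a derivative falling on $h_1$ produces the factor $z^N\zeta_\nu$. All other contributions are $O(z^{N+1}|\zeta|^2)$.
\end{proof}

\subsection*{A test function with nonnegative symmetric gradient}

\begin{lemma}\label{lem3}
Let $P=(t_0,x_0)\in\Gamma\cap S_T$ be a convex point and $\OO$ a neighborhood of $P$. For small $\eps>0$, put $t_-=\max(t_0-\eps,0)$. There is a $C^1$ function $\Psi$ on $[t_-,T)\times\rr^d$, compactly supported in $\OO\cap S_T$, with $\Psi(t_-,\cdot)\in H^{d+1}$, such that
\[
\LL\Psi=0\quad\text{and}\quad\nabla^s\psi\ge0\quad\text{in }\Omega^-,\qquad\nabla^s\psi(P)>0.
\]
\end{lemma}

\begin{proof}
Take $x_0=0$. Choose $k>0$ so that $\nabla^2r(P)>2kI$ on $n^\perp$. Prescribe
\[
\vartheta(t_0,x)=r(t_0,x)-k|x|^2
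\]
near $0$. By cutting off the difference from $n(P)\cdot x$ in a small ball, we can arrange that $\vartheta(t_0,x)=n(P)\cdot x$ for large $|x|$ and that $\nabla\vartheta(t_0,\cdot)$ never vanishes. The method of characteristics then gives a phase on $J\times\rr^d$, where $J$ is a small compact neighborhood of $t_0$ in $[0,T)$.

By \eqref{eik} and the second inequality in \eqref{lax},
\[
\partial_t(\vartheta-r)(P)=s-\bu_-\cdot n-\bc_-=:-2b<0.
\]
Shrink $J$ and choose a ball $B$ about $0$ so that $J\times B\subset\OO$ and, on $J\times B$,
\begin{equation}\label{geom}
-3b\le\partial_t(\vartheta-r)\le-b,\qquad\nabla^2\vartheta(\zeta',\zeta')\ge c|\zeta'|^2.
\end{equation}
Apply Lemma~\ref{lem2} with $N=d+1$ and with $\alpha(t_0,\cdot)$ supported in $\frac12B$ and equal to $1$ at $0$. If $J$ is short enough, $\Psi$ is supported in $J\times B$. It is $C^d$ with Lipschitz derivatives of order $d$.

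Consider the cap
\[
\mathcal K=\{(t,x)\in J\times B:t\ge t_-,\ r\le0,\ z\ge0\}.
\]
For $t\ge t_-$, it contains the part of $\supp\Psi$ that lies in $\overline{\Omega^-}$. Integrating the first part of \eqref{geom} from $t_0$, we find that on $\mathcal K$
\[
z+k|x|^2\le(1+3b)\eps,\qquad t_0-\eps\le t\le t_0+\eps/b.
\]
Hence $\mathcal K$ shrinks to $P$ as $\eps\to0$. For small $\eps$ we have $\alpha\ge1/2$ on $\mathcal K$. By \eqref{grad}, \eqref{geom}, and Young's inequality,
\[
\zeta\cdot(\nabla\psi)\zeta\ge z^{N-1}\big(c\zeta_\nu^2+cz|\zeta'|^2-Cz|\zeta_\nu||\zeta|-Cz^2|\zeta|^2\big)\ge c'z^N|\zeta|^2
\]
on $\mathcal K$. Note that $z(P)=\eps>0$.

Finally, multiply $\Psi$ by a smooth function of $t$ that equals $1$ for $t\le t_0+\eps/b$ and vanishes near the right endpoint of $J$. This does not change $\Psi$ in $\Omega^-\cap\{t\ge t_-\}$.
\end{proof}

\subsection*{Conclusion}
Take $\Psi$ from Lemma~\ref{lem3}. If $t_0>0$, multiply it by a cutoff that rises from $0$ at $t=t_-$ to $1$ at $t=t_0$. This adds nothing to the weak formulation, because $U=\bU$ in $\OO\cap\{t<t_0\}$. If $t_0=0$, shrink $\OO$ so that $\tU_0=0$ on its initial slice. In both cases the right side of \eqref{basic} vanishes, and so
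\[
\iint_{\Omega^-\cap\{t>t_0\}}\TT:\nabla\psi\,dxdt=0.
\]
The integrand is nonnegative, and $\nabla^s\psi$ is positive definite near $P$. Hence $\TT=0$ a.e.\ near $P$. \qed

\section{Proof of Theorem~\ref{thm2}}

The relative energy inequality controls $U-\bU$ away from the shock, and Lemma~\ref{lem3} controls it next to the shock. We alternate between the two.

\subsection*{Relative energy inequality}
Set
\[
\XX=\tfrac12\rho|u-\bu|^2+\frac{\Phi}{\gamma-1},\qquad\YY=\XX u+(p(\rho)-p(\br))(u-\bu).
\]
If $U$ is bounded by $M$, then
\begin{equation}\label{comp}
|\tU|^2+|\TT|+|\YY|\le C\XX,\qquad\XX\le C\tr\TT,\qquad\XX+|\tilde F|\le C|\tU|.
\end{equation}
To see this, use $\Phi\simeq\tilde\rho^2$ and $\tilde m=\rho(u-\bu)+\tilde\rho\bu$. Where $\rho<\br/2$, both $\XX$ and $|\tU|$ are bounded below, and the inequalities are immediate.

Let $\eta\ge0$ be a test function that vanishes on $\Gamma$. Then $\bU$ satisfies \eqref{adm} with equality and $g=0$. Moreover, $\eta\EE'(\bU)$ is Lipschitz, where $\EE'(\bU)=(H'(\br)-\frac12|\bu|^2,\bu)$ on each side of $\Gamma$. On each side, $\EE'(\bU)$ is the function $\Theta$ of Lemma~\ref{lem1} corresponding to $\Psi=(H'(\br)+\frac12|\bu|^2,\bu)$, and $\LL\Psi=0$ by \eqref{CEE}.

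Test the difference of the conservation laws against $\eta\EE'(\bU)$, and subtract the result from the difference of the energy relations. This gives
\begin{multline}\label{rel}
\iint_{S_T}\big[\XX\partial_t\eta+\YY\cdot\nabla\eta-\eta\,\TT:\nabla\bu\big]dxdt+\int_{\rr^d}\XX_0\,\eta(0,\cdot)dx\\
\ge\iint_{S_T}\big[g\cdot\nabla\eta-f:\nabla(\eta\EE'(\bU))\big]dxdt,
\end{multline}
where $\XX_0$ is formed from the initial data. We may assume that the bracket in \eqref{main}, which we denote by $\mathcal B$, is finite. By truncation, \eqref{rel} then holds also when $\eta$ and its first derivatives are merely $O(e^{-|x|})$ for large $|x|$.

\subsection*{Estimate near the shock}
Call $t\in[0,T]$ {\em good} if there is a constant $C$ such that
\[
\iint_{S_t}\XX e^{-|x|}dxdt'\le C\mathcal B
\]
for all $U$ as in the theorem. The good times form an interval containing $0$. Let $t_0$ be its supremum. By \eqref{comp}, it suffices to prove that $t_0=T$. Suppose that $t_0<T$.

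Let $P$ be a point of $\Gamma$ at time $t_0$, and take $\Psi$ and $t_-$ from Lemma~\ref{lem3}. Either $t_-<t_0$ or $t_-=0$, so $t_-$ is good. Extend the coefficients of $\LL$ from all of $\overline{\Omega^-}$, and continue $\Psi$ to $[0,t_-]$ by solving $\LL\Psi=0$ backward from $t=t_-$. The data lie in $H^{d+1}$ and have compact support, so the continuation is $C^1$ and has compact support. Now multiply $\Psi$ by $(1-r_+/\kappa)_+$.

The result is a test function that does not depend on $U$. It solves $\LL\Psi=0$ in $\Omega^-$, and in $\Omega^+$ it vanishes outside $\Sigma_\kappa$. By \eqref{basic} and \eqref{comp},
\[
\iint_{\Omega^-\cap\{t>t_-\}}\TT:\nabla\psi\,dxdt\le C\iint_{\Omega^-\cap S_{t_-}}\XX\,dxdt+C\mathcal B\le C\mathcal B.
\]
The integrand on the left is nonnegative, and it is at least $c\XX$ near $P$.

Finitely many of these neighborhoods cover the slice $\Gamma_{t_0}$. So there is $0<\delta<\kappa$, with $t_1=t_0+\delta<T$, such that the integral of $\XX$ over $\{|t-t_0|<\delta,\ -\delta<r<0\}$ is at most $C\mathcal B$. The time $\max(t_0-\delta,0)$ is good, and $\XX\le C|\tU|$ in $\Sigma_\kappa$. Therefore
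\begin{equation}\label{layer}
\iint_{S_{t_1}\cap\{|r|<\delta\}}\XX\,dxdt\le C\mathcal B.
\end{equation}

\subsection*{Estimate away from the shock}
In \eqref{rel}, take
\[
\eta=(t_1-t)_+\,e^{-\lambda t-|x|}\min(|r|/\delta,1).
\]
Where $|r|>\delta$ and $t<t_1$, the first integrand in \eqref{rel} is at most
\[
-e^{-\lambda t-|x|}\XX+(C-\lambda)\eta\XX.
\]
Fix $\lambda\ge C$. Where $|r|<\delta$, that integrand is $O(\XX)$ and is controlled by \eqref{layer}. The initial term and the residual terms are $O(\mathcal B)$. Hence $t_1$ is good. This contradicts the definition of $t_0$. \qed

\section{Proofs of Corollaries~\ref{cor1} and \ref{cor2}}

For Corollary~\ref{cor1}, apply \eqref{main} with $\kappa=1$. In $\Sigma_1$, the bounded function $U-\bU$ vanishes outside $\{r\le\ell\}$, and $\Sigma_1\cap\{r\le\ell\}$ has measure at most $C\ell$.

In Corollary~\ref{cor2}, necessity follows from the uniform bound. For sufficiency, note that $U^\mu$ is entropy-admissible with residuals $f=(0,\mu\mathbb S)$ and $g=\mu\mathbb Su$. Let $T'<T_1<T_2<T$. Test \eqref{NS} against $(T_2-t)_+h(x-y)^2$, where $h$ is a fixed cutoff equal to $1$ on the unit ball. Since $|\mathbb S|^2\le C\,\mathbb S:\nabla u$, Young's inequality gives
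\[
\mu\int_0^{T_1}\!\!\int_{|x-y|<1}|\mathbb S|^2dxdt\le C,
\]
uniformly in $y$ and $\mu$. Hence $\iint_{S_{T_1}}(|f|+|g|)e^{-|x|}dxdt\le C\sqrt\mu$. Now apply Theorem~\ref{thm2} on $S_{T_1}$. \qed

\section{Proof of Theorem~\ref{thm3}}

Where $|\tU|$ is small, Taylor's theorem gives
\[
\XX=\tfrac12\big(\br|u-\bu|^2+\bc^2\tilde\rho^2/\br\big)\big(1+O(|\tU|)\big).
\]
It follows that $|p(\rho)-p(\br)||u-\bu|\le(\bc+C|\tU|)\XX$, with $C$ depending only on $\bU$. Thus, near $\Gamma$ in $\Omega^+$,
\[
\XX\partial_tr+\YY\cdot\nabla r\le\big(\partial_tr+\bu_+\cdot\nabla r+\bc_++C|\tU|\big)\XX.
\]
By the first inequality in \eqref{lax} and the compactness of $\Gamma$, there are $\kappa_0,m_0>0$, depending only on $\bU$, such that
\begin{equation}\label{sign}
\XX\partial_tr+\YY\cdot\nabla r\le0\quad\text{in }\Sigma_{\kappa_0}\cap\{|\tU|\le m_0\}.
\end{equation}

Suppose that $|\tU|\le m_0$ a.e.\ in $\Sigma_\kappa\cap S_{\tau'}$, where $\tau<\tau'<T$. We may assume that $\kappa\le\kappa_0$. In \eqref{rel}, take
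\[
\eta=(\tau'-t)_+\,e^{-\lambda t-|x|}\min(r_+/\kappa,1).
\]
By \eqref{sign}, the terms in which a derivative falls on the last factor are nonpositive. For large $\lambda$ we obtain, as before,
\[
\iint_{S_{\tau'}}e^{-\lambda t-|x|}\min(r_+/\kappa,1)\,\XX\,dxdt\le0.
\]
Thus $U=\bU$ a.e.\ in $\Omega^+\cap S_{\tau'}$. Theorem~\ref{thm2}, applied on $S_{\tau'}$, gives $U=\bU$ a.e.\ in $S_{\tau'}$. This contradicts $\tau<\tau'$. \qed

\section{Proof of Theorem~\ref{thm4}}

Write $\bar R=R_{\bU}$ for the radius of the shock, and let $\xi=R_U-\bar R$, with positive and negative parts $\xi_\pm$. We show that the front of $U$ can fall behind only by an amount controlled by its earlier lead:
\begin{equation}\label{lag}
\xi_-(t_1)\le C\int_\tau^{t_1}\xi_+\,dt\quad\text{for a.e.\ }t_1\in(\tau,\tau+\delta).
\end{equation}

\subsection*{A discontinuous test function}
Extend the downstream coefficients radially. For $t$ near $\tau$, let $\vartheta$ be a radial phase such that $\vartheta(\tau,x)=|x|-\bar R(\tau)$ near the shock and $|\vartheta|\ge\eps_0$ outside a thin shell. Take $\alpha(\tau,\cdot)=1$ near the shock.

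Let $\Psi_0$ and $\Psi_1$ be the waves of Lemma~\ref{lem2} for $N=0$ and $N=1$, and put $\Psi=\Psi_0+K\Psi_1$. The level sets of $\vartheta$ are spheres. By \eqref{grad}, for small $|t-\tau|$, $|\eps|$, and $z>0$,
\[
\zeta\cdot(\nabla\psi)\zeta\ge c|\zeta'|^2+cK\zeta_\nu^2-C|\zeta_\nu||\zeta|-C(1+K)z|\zeta|^2.
\]
Fix $K$ large, and then $z_0$ small, so that $\nabla^s\psi\ge0$ for $0<z<z_0$ and $|\eps|\le z_0$.

Since $U=\bU$ before time $\tau$, for almost every $t_1>\tau$ we have
\begin{equation}\label{slice}
\int_{\rr^d}\tU(t_1,\cdot)\cdot\Theta(t_1,\cdot)dx=\int_\tau^{t_1}\!\!\int_{\rr^d}\big[\tU\cdot\partial_t\Theta+\tilde F:\nabla\Theta\big]dxdt
\end{equation}
for all Lipschitz $\Theta$ with bounded support. Fix such a $t_1<\tau+\delta$ with $\xi(t_1)<0$, and put $\ell=\min(\xi_-(t_1),\ell_0)$. Choose $\eps$ so that $z=0$ on the sphere $|x|=\bar R(t_1)-\ell$ at time $t_1$.

If $\delta$ and $\ell_0$ are small, then $|\eps|\le z_0$, and $z<z_0$ in $\Omega^-$ for $\tau\le t\le t_1$. By \eqref{lax}, the sphere $\{z=0\}$ expands faster than the shock. It therefore lies in $\Omega^-$ for $\tau\le t\le t_1$.

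Let $\Theta$ correspond to $\Psi$ as in Lemma~\ref{lem1}. Use $\min(z_+/\beta,1)\Theta$ in \eqref{slice}, for small $\beta>0$. By \eqref{ident}, differentiation of the cutoff contributes
\[
\beta^{-1}\mathbf 1_{\{0<z<\beta\}}\Big[\big(\bc^2\tilde\rho,\rho(u-\bu)\big)\cdot\sigma\Psi+\TT:(\nabla\vartheta\otimes\psi)\Big].
\]
We have $\Psi=\alpha\se+O(z)$, $\sigma\se=0$, and $\TT\ge0$. So this expression is at least $-C\mathbf 1_{\{0<z<\beta\}}$, whose integral tends to zero with $\beta$. The remaining terms in $\Omega^-$ are nonnegative. In $\Omega^+$, the function $\tU$ vanishes for $|x|>\bar R+\xi_+$. Letting $\beta\to0$, we obtain
\begin{equation}\label{lower}
\int_{\rr^d}\tU(t_1,\cdot)\cdot\Theta(t_1,\cdot)dx\ge-C\int_\tau^{t_1}\min(\xi_+,1)\,dt.
\end{equation}

\subsection*{Comparison of the fronts}
At time $t_1$ we have $U=(1,0)$ where $z>0$. The integrand on the left of \eqref{lower} is therefore supported in the shell $\bar R-\ell<|x|<\bar R$. There it equals
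\[
(1-\br)\chi-\bu\cdot\psi=-\alpha\big[(\br-1)\bc+\bu\cdot\nu\big]+O(z).
\]
On the shock, $\br_->1$ and $\bu_-\cdot n=s(1-1/\br_-)>0$. Hence the integrand is at most $-c$ in the shell, provided $\ell_0$ is small. We conclude that
\[
\min(\xi_-(t_1),\ell_0)\le C\int_\tau^{t_1}\min(\xi_+,1)\,dt.
\]
The constant does not grow when $\delta$ is decreased. Once $C\delta<\ell_0$, the minimum on the left must be $\xi_-(t_1)$, and \eqref{lag} follows.

Assume also that $C\delta\le1/2$. Integrating \eqref{lag} gives
\[
\int_\tau^t\xi\,dt'\ge\frac12\int_\tau^t\xi_+\,dt',\qquad\tau<t<\tau+\delta.
\]
If the right side vanished, then $U$ would equal $\bU$ in $\Omega^+\cap S_t$. By Theorem~\ref{thm2} it would equal $\bU$ in all of $S_t$, contrary to the definition of $\tau$. So the right side is positive. \qed

\end{document}
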